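\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,cite}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\head}[1]{\medskip{\it #1}.---}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\smallskip\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Sharp global well-posedness and multi-pole solitons of the focusing integrable fractional higher-order nonlinear Schr\"odinger equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

In this paper, we determine exactly at which initial data in $L^2(\R)$ the focusing integrable fractional higher-order nonlinear Schr\"odinger (fHONLS) equations are well posed. For the fractional NLS (fNLS), fractional Hirota (fHirota) and fractional complex mKdV (fcmKdV) equations, the solution map extends continuously to a datum if and only if all its eigenvalues are simple and its inverse transmission coefficient has no singular inner factor. These data form an invariant dense $G_\delta$ set, on which the flow is global. Large mass, slow decay, infinitely many eigenvalues and spectral singularities are all allowed. At a double pole the fractional $N$-soliton formula has several limits, and at a triple pole it can lose mass instantaneously. These results follow from one criterion for general dispersion relations. The criterion also shows that the flow is well posed on all of $L^2(\R)$ if and only if the dispersion relation is entire.

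\vspace{0.2in}

{\bf Integrable fractional equations are built by applying a non-analytic function to the recursion operator of a soliton hierarchy. Their fractional $N$-soliton solutions are known explicitly when the poles are simple. To use these equations as physical models, one also needs to know whether a general pulse has a well-defined evolution, and whether nearby pulses evolve in nearby ways. In the focusing case this is a delicate question, because the eigenvalues are complex and may collide, while the anomalous dispersion is not holomorphic. We answer it for every pulse of finite mass. A generic pulse has a unique global evolution that depends continuously on the data. The exceptional pulses are also dense, and we describe them completely in terms of their scattering data.}

\section{Introduction}

The inverse scattering transform (IST) was introduced for the KdV equation in Ref.~\cite{ggkm} and was soon extended to the NLS equation and the AKNS hierarchy~\cite{zs,akns}. Each flow of this hierarchy is obtained by evaluating its linear dispersion relation at a recursion operator. Ablowitz, Been and Carr~\cite{abc} observed that the completeness of the squared eigenfunctions~\cite{kaup} gives a meaning to this construction for dispersion relations of Riesz type as well. In this way they found integrable fractional KdV and NLS equations and their one-soliton solutions.

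Weng, Zhang and Yan~\cite{wzy} then introduced the fHONLS equations. In the focusing case these are
\begin{equation}\label{eq}
iq_t=\big[\Omega(\widehat{\bf L}){\bf q}\big]_2,\qquad
{\bf q}=\begin{bmatrix}-q^*\\ q\end{bmatrix},\qquad
\widehat{\bf L}=\frac1{2i}\begin{bmatrix}\partial+2q^*\partial_-^{-1}q&2q^*\partial_-^{-1}q^*\\ -2q\partial_-^{-1}q&-\partial-2q\partial_-^{-1}q^*\end{bmatrix},
\end{equation}
where the star is complex conjugation, $\partial_-^{-1}=\int_{-\infty}^xdy$, $[\,\cdot\,]_2$ is the second component, and
\begin{equation}\label{om}
\Omega(k)=P(k)\,|4k^2|^\epsilon,\qquad 0<\epsilon<1,
\end{equation}
with a nonzero real polynomial $P$. The choice $P=4(\alpha+2\beta k)k^2$ gives the fHirota equation, which contains the fNLS ($\beta=0$) and fcmKdV ($\alpha=0$) equations. The main result of Ref.~\cite{wzy} is a Riemann--Hilbert (RH) representation of the solutions, together with a determinant formula for the fractional $N$-solitons. It assumes a smooth decaying potential with finitely many simple eigenvalues and no spectral singularities. Similar constructions have been given for fractional mKdV, coupled Hirota and derivative NLS equations~\cite{zwy,alz1,alz2}. To our knowledge, existence for general data and continuous dependence have not been established for Eqs.~(\ref{eq})--(\ref{om}).

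Much more is known for integer-order equations. The NLS equation is globally well posed in $L^2$~\cite{tsutsumi}, and both NLS and mKdV are globally well posed in $H^s$ for $s>-1/2$~\cite{hkv}. Higher flows are studied in Refs.~\cite{adams,kwxz}. Zhou~\cite{zhou} treated arbitrary spectral singularities, and Koch and Tataru~\cite{kt} showed that multi-solitons behave regularly when eigenvalues collide. These works concern holomorphic dispersion relations, whereas the function (\ref{om}) is holomorphic on no open set.

In this paper, we remove the restrictions of Ref.~\cite{wzy} as far as is possible. We prove a necessary and sufficient condition for well-posedness at an arbitrary datum in $L^2(\R)$. As in Ref.~\cite{hkv}, well-posedness means that smooth solutions converge to a unique limit whenever their initial values converge to the datum. For the fHirota equation, the assumptions on smoothness, decay, the number of eigenvalues and spectral singularities can be replaced by the absence of a singular inner factor. The simplicity of the eigenvalues is necessary.

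The paper is organized as follows. Sec.~2 develops the scattering theory for finite-mass potentials, writes Eq.~(\ref{eq}) explicitly, and approximates any potential by potentials with prescribed poles. Sec.~3 states and proves the criterion and applies it to the fractional equations, to Sobolev data and to a double-pole soliton. Sec.~4 contains conclusions and discussions.

\section{Fractional higher-order NLS equations: IST with finite-mass data}

Throughout, $D_+=\{k:\eta=\im k>0\}$, $\|\cdot\|$ is the norm of $L^2(\R)$, $|\cdot|$ is the Euclidean or operator norm, and $\dagger$ is the Hermitian conjugate. We put $d\omega=ds/[\pi(1+s^2)]$ and $f(i\infty)=\lim_{\eta\to+\infty}f(i\eta)$. Holomorphic functions are always understood to converge locally uniformly.

\head{The direct scattering for $q\in L^2(\R)$}The spectral problem is
\begin{equation}\label{zs}
\Phi_x=(-ik\sigma_3+Q)\Phi,\qquad \sigma_3=\diag(1,-1),\qquad Q=\begin{bmatrix}0&q\\-q^*&0\end{bmatrix}.
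\end{equation}
For $k\in D_+$ we write its Jost solutions as $\phi_-e^{-ikx}$ and $\phi_+e^{ikx}$, where $\phi_-\to(1,0)^T$ as $x\to-\infty$ and $\phi_+\to(0,1)^T$ as $x\to+\infty$. Thus $\phi_-=(u,v)^T$ solves
\begin{equation}\label{volt}
u(x)=1+\int_{-\infty}^xqv\,dy,\qquad v(x)=-\int_{-\infty}^xe^{2ik(x-y)}q^*u\,dy .
\end{equation}
By Young's inequality, the resulting equation for $u$ is a contraction in $L^\infty(-\infty,x_0)$ once $\int_{-\infty}^{x_0}|q|^2dx<2\eta$. The solution is continued to all $x$ by Eq.~(\ref{zs}). It is holomorphic in $k$ and jointly continuous in $(q,k)\in L^2\times D_+$. Since $\partial_x|\phi_-|^2=-4\eta|v|^2$, we have $|\phi_-|\le1$. The function $\phi_+$ is treated in the same way. Using Eq.~(\ref{volt}) once more, we obtain for $J_q(x,k)=(\phi_-,\phi_+)$
\begin{equation}\label{bd}
0<|\phi_\pm|\le1,\qquad |J_q(x,k)-\I|\le \frac{\|q\|^2}{2\eta}+\frac{\|q\|}{2\sqrt\eta}.
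\end{equation}
When $x$ is omitted, $J_q$ and $\phi_\pm$ are evaluated at $x=0$. They have boundary values almost everywhere on $\R$.

Let $T_q(x,k)$ be the fundamental matrix of Eq.~(\ref{zs}) with $T_q(0,k)=\I$. It is entire in $k$ and has determinant one, and
\begin{equation}\label{T}
|T_q(x,k)|\le e^{|x\eta|},\qquad T_q(x,k^*)^\dagger=T_q(x,k)^{-1},\qquad J_q(x,k)=T_q(x,k)J_q(k)e^{ikx\sigma_3}.
\end{equation}

\head{Scattering data and trace formula}Define
\[
a=a_q=\det J_q\quad\text{in }D_+,\qquad b=b_q=\phi_+^\dagger\phi_-\quad\text{a.e. on }\R .
\]
The function $a$ is the inverse transmission coefficient, denoted by $s_{22}$ in Ref.~\cite{wzy}. Its zeros $k_j\in D_+$ are the eigenvalues, and the multiplicity of an eigenvalue is the order of the zero. At an eigenvalue, $\phi_-(k_j)=c_j\phi_+(k_j)$ with a norming constant $c_j\ne0$.

We have $|a|\le1$ and $a=1+\int_\R qv\,dx$. Since $2\eta e^{-2\eta y}$, $y>0$, is an approximate identity, Eqs.~(\ref{volt}) and (\ref{bd}) give
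\begin{equation}\label{mass0}
\|q\|^2=\lim_{\eta\to+\infty}2\eta\,[1-a(i\eta)]=-\lim_{\eta\to+\infty}2\eta\log|a(i\eta)| .
\end{equation}
Insert the canonical factorization~\cite{garnett} of $a$ into Eq.~(\ref{mass0}). By Fatou's lemma there is no exponential factor, $\sum\im k_j$ is finite, and the boundary measure is finite. Dominated convergence then gives
\begin{gather}
a(k)=\prod_j\gamma_{k_j}(k)\,\exp\left(\frac i\pi\int_\R\frac{d\mu_q(s)-\log|a(s)|\,ds}{s-k}\right),\qquad \gamma_z(k)=\frac{k-z}{k-z^*},\label{fac}\\
\|q\|^2=4\sum_j\im k_j+\frac2\pi\mu_q(\R)-\frac2\pi\int_\R\log|a(s)|\,ds .\label{mass}
\end{gather}
The eigenvalues are repeated according to multiplicity, and $\mu_q\ge0$ is a finite singular measure on $\R$. The factor determined by $\mu_q$ is the singular inner factor of $a$. It is absent if $a$ continues analytically across $\R$, as it does for exponentially decaying $q$.

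\head{Two facts on bounded analytic functions}Let $H^\infty$ be the space of bounded holomorphic functions in $D_+$. A scalar or square-matrix function in $H^\infty$ is called inner if its boundary values are unitary.

\begin{itemize}
\item[(H1)] {\it Let $f,g\in H^\infty$ with $g(i\infty)=1$, and let the singular measure of $g$ be carried by an open set $O\subset\R$, possibly empty. If $f/g$ is holomorphic in $D_+$, bounded near each point of $O$, and essentially bounded on $\R$, then $f/g\in H^\infty$.}
\item[(H2)] {\it A $2\times2$ inner function $Y$ with $\det Y=1$ and $Y(i\infty)=\I$ equals $\I$.}
\end{itemize}

For (H1), recall that the singular measure of $f\not\equiv0$ is the singular part of the vague limit of $-\log|f(s+i\eta)|\,ds$ as $\eta\downarrow0$. The local bound on $f/g$ shows that it dominates the singular measure of $g$ on $O$. Hence the inner factor of $g$ divides $f$, and Smirnov's maximum principle~\cite{garnett} applies. For (H2), the conditions $|Y|\le1$ and $\det Y=1$ make $Y$ unitary everywhere. Thus $Y^\dagger=Y^{-1}$ is holomorphic, and $Y$ is constant.

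\head{Properties of the Jost matrix}Part (a) of the next lemma is the continuous analogue of a result of Tsai on the $SU(2)$ nonlinear Fourier transform~\cite{tsai,almtw}. Part (c) is a form of the Borg--Marchenko uniqueness theorem~\cite{ssr}, proved here by a Phragm\'en--Lindel\"of argument in the spirit of Ref.~\cite{benn}.

\stat{Lemma 1}{\it Let $p,q,q_n\in L^2(\R)$.
\begin{itemize}
\item[(a)] Almost everywhere on $\R$,
\[
J_q^\dagger J_q=G[b]:=\begin{bmatrix}1&b^*\\b&1\end{bmatrix},\qquad |a|^2+|b|^2=1 .
\]
If a scalar inner function $\theta$ with $\theta(i\infty)=1$ divides a column of $J_q$, then $\theta=1$.
\item[(b)] If $q_n\rightharpoonup p$ weakly, then $J_{q_n}\to J_p\Theta$ along a subsequence. Here $\Theta=\diag(\theta_-,\theta_+)$ is holomorphic, $|\theta_\pm|\le1$, and $\Theta(i\infty)=\I$.
\item[(c)] If $J_q=J_p\Theta$ with such a $\Theta$, then $p=q$.
\item[(d)] $q_n\to q$ in $L^2$ if and only if $J_{q_n}\to J_q$ and $\|q_n\|\to\|q\|$. In this case $b_{q_n}\to b_q$ in $L^2(d\omega)$.
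\end{itemize}}

\pf (a) By Eq.~(\ref{T}), $|\phi_-(-R,s)|=|\phi_-(0,s)|$ for a.e.\ real $s$. The Poisson formula gives $|\phi_-(-R,i)|\le\int|\phi_-(0,s)|\,d\omega$. The left side tends to $1$ as $R\to\infty$, so $|\phi_-(0,s)|=1$ a.e. Next,
\[
e^{2ikR}\phi_-(-R,k)=\big[e^{ikR}T_q(-R,k)\big]\phi_-(0,k),
\]
and the bracket belongs to $H^\infty$. Since $\theta(i\infty)=1$, the function $\theta$ has no inner factor in common with $e^{2ikR}$. So if $\theta$ divides $\phi_-(0,\cdot)$, it divides $\phi_-(-R,\cdot)$. Then $|\theta(i)|\ge|\phi_-(-R,i)|\to1$, and $\theta=1$. The same arguments apply to $\phi_+$.

(b) The Arzel\`a--Ascoli theorem, applied to the integral form of Eq.~(\ref{zs}), gives $T_{q_n}\to T_p$. By Montel's theorem $J_{q_n}$ converges along a subsequence. Hence the first column of $J_{q_n}(x,k)$ converges to a function $\chi$ with $|\chi|\le1$, which solves the same equation as the function $\phi_-$ of $p$. The Wronskian $\det(\chi,\phi_-)$ is a constant times $e^{2ikx}$ and is bounded as $x\to-\infty$, so it vanishes. Thus $\chi=\theta_-(k)\phi_-$, and letting $x\to-\infty$ gives $|\theta_-|\le1$. The second column is similar. The normalization follows from Eq.~(\ref{bd}).

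(c) Fix $x$. The function $Y=T_pT_q^{-1}$ is entire of exponential type and unitary on $\R$. By Eq.~(\ref{T}), $Y=J_p(x,k)\Theta J_q(x,k)^{-1}$ in $D_+$, so $Y(i\eta)\to\I$ as $\eta\to+\infty$. By symmetry the same holds as $\eta\to-\infty$. The Phragm\'en--Lindel\"of principle in the four quadrants and Liouville's theorem give $Y=\I$. Hence $T_p=T_q$ and $p=q$.

(d) If $q_n\to q$, then $J_{q_n}\to J_q$, and so the boundary values converge weakly in $L^2(d\omega)$. By (a) all columns have norm one, so the convergence is strong and $b_{q_n}\to b_q$. Conversely, if $J_{q_n}\to J_q$, then every weak limit point of $q_n$ equals $q$ by (b) and (c). Convergence of the norms makes the convergence strong.\epf

The factors $\theta_\pm$ measure the mass lost in a weak limit. The next lemma shows that no radiation is lost when the scattering coefficients converge.

\stat{Lemma 2}{\it Let $p_n$ be bounded in $L^2$. Suppose that $a_{p_n}\to\tilde a$ in $D_+$, that $b_{p_n}\to\tilde b$ in $L^2(d\omega)$, and that $|\tilde a|^2+|\tilde b|^2=1$ a.e. Then, along a subsequence, $p_n\rightharpoonup p$ and $J_{p_n}\to K=J_p\Theta$, where $\det K=\tilde a$, $K^\dagger K=G[\tilde b]$ a.e., and $\theta_\pm$ are inner.}

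\pf Take the subsequence from Lemma 1(b). For every vector $e$ and Borel set $X\subset\R$, weak lower semicontinuity gives $\int_X|Ke|^2d\omega\le\int_Xe^\dagger G[\tilde b]e\,d\omega$. Hence $K^\dagger K\le G[\tilde b]$ a.e. Both matrices have determinant $|\tilde a|^2$, which is positive a.e., so they are equal. The diagonal entries give $|\theta_\pm|=1$ a.e.\epf

\head{Dispersion relations and regular solutions}It is convenient to allow a general $\Omega:D_+\cup\R\to\mathbb C$. We assume that $\Omega$ is locally bounded and continuous at every real point, and that its restriction to $\R$ is real and is smooth away from $0$. Put
\[
E_0=\{z\in D_+:\ \Omega\text{ is holomorphic in no neighborhood of }z\},\qquad E=\text{the closure of $E_0$ in }\mathbb C .
\]
An isolated point of $E_0$ would be a removable singularity, and we assume that there are none. The function (\ref{om}) satisfies all these assumptions.

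A potential is called regular, $q\in\mathcal R$, if it is a Schwartz function, $a$ has no real zeros, all eigenvalues are simple, and $b\in C_c^\infty(\R\setminus\{0\})$. We use the following consequence of the classical IST~\cite{ft,bc}. {\it The map $q\mapsto(b,\{k_j,c_j\})$ is a bijection from $\mathcal R$ onto the set of data consisting of a function $b\in C_c^\infty(\R\setminus\{0\})$ with $|b|<1$, finitely many distinct points $k_j\in D_+$, and constants $c_j\neq0$.} We can therefore define a group $S_t:\mathcal R\to\mathcal R$ by
\begin{equation}\label{flow}
a(k,t)=a(k,0),\qquad b(k,t)=e^{it\Omega(k)}b(k,0),\qquad c_j(t)=e^{it\Omega(k_j)}c_j(0).
\end{equation}
This is the time evolution used in Refs.~\cite{abc,wzy}. For $b=0$ and $\Omega$ given by Eq.~(\ref{om}), the functions $S_tq$ are the fractional $N$-soliton solutions.

\head{Explicit form of the fHONLS equations}We recall why $S_tq$ solves Eq.~(\ref{eq}). Put $(\varphi_1,\varphi_2)^T=\phi_-(x,k)e^{-ikx}$, $\rho=b^*/a$ and $A_j=1/[c_ja'(k_j)]$. The solution of the RH problem is $M=(\phi_-,\phi_+/a)$ in $D_+$, extended by $M(k^*)^\dagger=M(k)^{-1}$, and $q=2i\lim_{k\to\infty}kM_{12}$. On $\R$,
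\[
M^+e^{-ikx\sigma_3}=\Phi_-\begin{bmatrix}1&\rho\\0&1\end{bmatrix},\qquad
M^-e^{-ikx\sigma_3}=\Phi_-\begin{bmatrix}1&0\\-\rho^*&1\end{bmatrix},\qquad
\Phi_-=\begin{bmatrix}\varphi_1&-\varphi_2^*\\ \varphi_2&\varphi_1^*\end{bmatrix}.
\]
Hence $(M_tM^{-1})_{12}$ has the jump $\rho_t\varphi_1^2-(\rho_t\varphi_2^2)^*$. Likewise its residues at $k_j$ and $k_j^*$ are $A_{j,t}\varphi_1^2(k_j)$ and $(A_{j,t}\varphi_2^2(k_j))^*$. Since $i\rho_t=\Omega\rho$ and $iA_{j,t}=\Omega(k_j)A_j$, Plemelj's formula gives
\begin{equation}\label{expl}
iq_t=-\frac1\pi\int_\R\Omega\big[\rho\varphi_1^2+(\rho\varphi_2^2)^*\big]dk
+2i\sum_j\Big[\Omega(k_j)A_j\varphi_1^2(k_j)-\big(\Omega(k_j)A_j\varphi_2^2(k_j)\big)^*\Big].
\end{equation}
For $\Omega=1$ we have $S_tq=e^{-it}q$, and the right side is the expansion of $q$ in squared eigenfunctions, which are the eigenfunctions of $\widehat{\bf L}$~\cite{kaup}. For general $\Omega$, each term is multiplied by the value of $\Omega$ at its eigenvalue, with $\Omega(k^*)=\Omega(k)^*$. Thus Eq.~(\ref{expl}) is the precise meaning of Eq.~(\ref{eq}).

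\head{Approximation with prescribed poles}For $z\in D_+$ and a rank-one orthogonal projection $\Pi$, let $B_{z,\Pi}=\I-\Pi+\gamma_z\Pi$. A finite product $V$ of such factors is called a Blaschke--Potapov product~\cite{potapov}. We call the points $z$ its zeros and put $\ell(V)=\sum\im z$.

Every inner $V$ with $V(i\infty)=\I$ whose determinant is a finite Blaschke product is of this form. Indeed, at a zero $z$ one lets $\Pi$ project onto a null vector of $V(z)$ and divides by $B_{z,\Pi}$ on the right. After finitely many steps (H2) applies. Note also that the factors are contractions in $D_+$. When some factors are changed, the product therefore changes by at most the sum of the individual changes.

\stat{Lemma 3}{\it Let $q\in L^2$ and $\ell=\sum_j\im k_j+\mu_q(\R)/(2\pi)$. There is an inner matrix $U$, whose determinant is the inner factor of $a$, with the following properties. Call a sequence of Blaschke--Potapov products $V_n$ approximating if $V_n\to U$ and $\ell(V_n)\to\ell$.
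\begin{itemize}
\item[(a)] An approximating sequence $U_n$ exists.
\item[(b)] Let $V_n$ be approximating, and let each $V_n$ have rank one at each of its zeros. Then there are $q_n\to q$ in $L^2$ whose eigenvalues, with multiplicities, are the zeros of $V_n$. If these zeros are simple, then $q_n\in\mathcal R$.
\end{itemize}
In particular, $\mathcal R$ is dense in $L^2$.}

\pf The map $w\mapsto (w/|w|)\sqrt{-\log(1-|w|^2)}$ is a diffeomorphism of the unit disc onto $\mathbb C$. By Eq.~(\ref{mass}) it sends $b$ into $L^2(\R)$. Approximating the image, we find $b_n\in C_c^\infty(\R\setminus\{0\})$ with $|b_n|<1$ such that
\[
b_n\to b\quad\text{a.e.},\qquad \log(1-|b_n|^2)\to\log(1-|b|^2)\quad\text{in }L^1(\R).
\]
Let $p_n\in\mathcal R$ have the coefficient $b_n$ and no eigenvalues. Then $a_{p_n}$ converges to the outer factor $a_0$ of $a$, and $\|p_n\|^2\to\|q\|^2-4\ell$. By Lemma 2, after passing to a subsequence and relabeling, $J_{p_n}\to K_0$ with $\det K_0=a_0$ and $K_0^\dagger K_0=G[b]$. Put $U=J_qK_0^{-1}$. Its boundary values are unitary, so it is inner by (H1). Moreover $U(i\infty)=\I$ and $\det U(i\eta)=1-2\ell/\eta+o(1/\eta)$.

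(a) By the maximum principle and $U(i\infty)=\I$, the matrix $\I+U$ is invertible in $D_+$. The function $F=i(\I-U)(\I+U)^{-1}$ satisfies
\[
\im F=(\I+U^\dagger)^{-1}(\I-U^\dagger U)(\I+U)^{-1}\ge0 .
\]
Since $\I-U^\dagger U\le(1-|\det U|^2)\I$, we have $\im F(i\eta)=O(1/\eta)$. Also $F(i\infty)=0$. The Herglotz theorem gives $F(k)=\int d\Sigma(s)/(s-k)$ with a finite nonnegative matrix measure $\Sigma$. Expanding $\det U(i\eta)$ shows that $\operatorname{tr}\Sigma(\R)=\ell$.

Approximate $\Sigma$ weakly by finitely supported nonnegative matrix measures with the same total mass, and let $F_n$ be their Cauchy transforms. Then $U_n=(\I+iF_n)(\I-iF_n)^{-1}$ is rational and inner, $U_n\to U$, and $\ell(U_n)=\ell$.

(b) The matrix $J_{p_n}$ is invertible in $D_+$. Conjugate $V_n$ by a constant unitary matrix within $1/n$ of $\I$, chosen so that at each zero the kernel of $V_n$ contains neither column of $J_{p_n}$. This excludes only finitely many nowhere dense sets of unitary matrices. The columns of $K_n=V_nJ_{p_n}$ now vanish nowhere in $D_+$.

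Suppose first that the zeros $z_j$ of $V_n$ are simple. Define $c_j\neq0$ by $K_n(z_j)(1,-c_j)^T=0$, and let $q_n\in\mathcal R$ have the data $(b_n,\{z_j,c_j\})$. The matrices $J_{q_n}$ and $K_n$ have the same determinant, the same kernels at the $z_j$, and the same Gram matrix on $\R$. So $J_{q_n}K_n^{-1}$ has no poles and is unitary on $\R$. By (H1) and (H2), $J_{q_n}=K_n$.

If $V_n$ has multiple zeros, split them slightly, apply the previous case, and let the splitting tend to zero with $n$ fixed. Lemma 2 gives $q_n\in L^2$ with $K_n=J_{q_n}\Theta$, where $\theta_\pm$ are inner divisors of the finite Blaschke product $\det V_n$. They have no zeros, since the columns of $K_n$ have none. Hence again $J_{q_n}=K_n$.

In both cases $J_{q_n}\to UK_0=J_q$ and $\|q_n\|^2=\|p_n\|^2+4\ell(V_n)\to\|q\|^2$. Lemma 1(d) gives $q_n\to q$. Finally, moving the zeros of $U_n$ slightly makes them simple, which proves the density of $\mathcal R$.\epf

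\section{Dynamics of finite-mass solutions and multi-pole solitons}

\head{The well-posedness criterion}We denote divided differences by $f[w_1,\dots,w_j]$, so that $f[w_1]=f(w_1)$ and $f[w_1,w_2]=(f(w_1)-f(w_2))/(w_1-w_2)$. Let $\mathcal G_\Omega$ be the set of $q\in L^2(\R)$ that satisfy the following three conditions:
\begin{itemize}
\item[(G1)] $\Omega$ is continuous at every simple eigenvalue of $q$;
\item[(G2)] at every double eigenvalue $z$, the quotient $\Omega[w_1,w_2]$ has a finite limit as $w_1,w_2\to z$ with $w_1\ne w_2$;
\item[(G3)] $E$ contains no eigenvalue of multiplicity three or more, and $\mu_q(E\cap\R)=0$.
\end{itemize}

\stat{Theorem}{\it Let $\Omega$ satisfy the assumptions of Sec.~2.
\begin{itemize}
\item[(i)] Let $q\in\mathcal G_\Omega$. For every sequence $q_n\in\mathcal R$ with $q_n\to q$ in $L^2$, the solutions $S_tq_n$ converge in $L^2$, locally uniformly in $t\in\R$. The limit $S_tq$ does not depend on the sequence. The maps $S_t$ form a jointly continuous group on $\mathcal G_\Omega$, which conserves the mass and obeys Eq.~(\ref{flow}).
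\item[(ii)] Let $q\in L^2\setminus\mathcal G_\Omega$. For every sufficiently small $t\ne0$ there are $q_n\in\mathcal R$ with $q_n\to q$ in $L^2$ such that $S_tq_n$ does not converge in $L^2$. If $\Omega$ is continuous, this holds for every $t\neq0$.
\end{itemize}}

\head{Proof of part (i)}Let $q_n\to q$ with $q_n\in\mathcal R$, let $t_n\to t$, and put $p_n=S_{t_n}q_n$. By Eq.~(\ref{flow}) and Lemma 1(d), Lemma 2 applies with $\tilde a=a$ and $\tilde b=e^{it\Omega}b$. Along a subsequence,
\begin{equation}\label{K}
p_n\rightharpoonup p,\qquad J_{p_n}\to K=J_p\Theta,\qquad K^\dagger K=G[e^{it\Omega}b],\qquad a=a_p\theta_-\theta_+,
\end{equation}
with inner $\theta_\pm$. We show that $\Theta=\I$ and that $K$ is determined by $q$ and $t$. For entire dispersion relations it is standard to compare two times by a transfer matrix that is entire in $k$ (see, e.g., Ref.~\cite{remling}). Here we construct such matrices only locally.

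\smallskip
{\it Step 1: near an eigenvalue.} Let $z$ have multiplicity $m$. By Hurwitz's theorem, for large $n$ a small disc about $z$ contains exactly $m$ eigenvalues $w_{n,1},\dots,w_{n,m}$ of $q_n$. They are distinct and tend to $z$. Let $h_n$ be the polynomial of degree less than $m$ that interpolates $e^{it_n\Omega}$ at these points. By Newton's interpolation formula and (G1)--(G3), $h_n$ converges to a polynomial $h$. This polynomial depends only on $z$, $m$ and $t$, and $h(z)=e^{it\Omega(z)}\neq0$.

By Eq.~(\ref{flow}), the matrices $J_{p_n}\diag(1,h_n)$ and $J_{q_n}$ have the same kernel at each $w_{n,j}$. Hence $J_{p_n}\diag(1,h_n)J_{q_n}^{-1}$ is holomorphic in the disc. It converges uniformly on the boundary circle, and therefore inside. Thus
\begin{equation}\label{Wz}
W_z=K\diag(1,h)J_q^{-1}\quad\text{is holomorphic near $z$},\qquad\det W_z=h .
\end{equation}
The columns of $J_q(z)$ are nonzero and $W_z(z)$ is invertible. So the columns of $K(z)$ are nonzero, that is, $\theta_\pm(z)\ne0$.

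\smallskip
{\it Step 2: near a real point $\lambda\notin E$.} Let $\Delta$ be a disc about $\lambda$ that does not meet $E$, and put
\[
W_n=J_{p_n}e^{-it_n\Omega\sigma_3/2}J_{q_n}^{-1}.
\]
As in Step 1, the kernels match at the eigenvalues, so $W_n$ is holomorphic in $\Delta\cap D_+$. It is continuous up to $\Delta\cap\R$, where it lies in $SU(2)$ by Eq.~(\ref{flow}) and Lemma 1(a). The reflection $W_n(k^*)^\dagger=W_n(k)^{-1}$ extends it holomorphically to $\Delta$, with $|W_n(k^*)|=|W_n(k)|$.

In $\Delta\cap D_+$ we have $0\le\log|W_n|\le C-\log|a_{q_n}|$, with $C$ independent of $n$. Since $-\int_\R\log|\gamma_z(s+i\eta)|\,ds=2\pi\min(\eta,\im z)$, Eqs.~(\ref{fac}) and (\ref{mass}) give
\[
-\int_\R\log|a_{q_n}(s+i\eta)|\,ds\le\frac\pi2\|q_n\|^2\qquad\text{for all }\eta>0 .
\]
The subharmonic functions $\log|W_n|$ are thus bounded in $L^1(\Delta)$. By the sub-mean-value inequality they are uniformly bounded on a smaller disc. Consequently
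\begin{equation}\label{Wl}
W_\lambda=Ke^{-it\Omega\sigma_3/2}J_q^{-1}\quad\text{is bounded near $\lambda$},\qquad\det W_\lambda=1 .
\end{equation}

\smallskip
{\it Step 3: no mass is lost.} By Eq.~(\ref{K}), the inner functions $\theta_\pm$ divide $a$. By Step 1 they have no zeros. Their singular measures are at most $\mu_q$, and so are carried by $O=\R\setminus E$. By Eq.~(\ref{Wl}),
\[
J_q\Theta^{-1}=W_\lambda^{-1}J_pe^{-it\Omega\sigma_3/2}
\]
is bounded near every $\lambda\in O$. By (H1), $\theta_\pm$ divide the respective columns of $J_q$, and Lemma 1(a) gives $\Theta=\I$. Hence $a_p=a$ and $\|p\|=\|q\|=\lim\|p_n\|$. So $p_n\to p$ strongly.

\smallskip
{\it Step 4: the limit is unique.} Let $\tilde p$ be a limit obtained from other sequences, and let $\tilde W_z,\tilde W_\lambda$ be the corresponding matrices. The function $Y=J_{\tilde p}J_p^{-1}$ is an $H^\infty$ matrix divided by $a$. It has determinant one and is unitary on $\R$. Near an eigenvalue it equals $\tilde W_zW_z^{-1}$, which is holomorphic. Near $\lambda\in O$ it equals $\tilde W_\lambda W_\lambda^{-1}$, which is bounded. By (H1) and (H2), $Y=\I$, and Lemma 1(c) gives $\tilde p=p$.

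\smallskip
We set $S_tq=p$. We have shown that $S_{t_n}q_n\to S_tq$ for all $t_n\to t$ and all regular $q_n\to q$. Eq.~(\ref{flow}) follows from Eqs.~(\ref{K}) and (\ref{Wz}). Since (G1)--(G3) involve only $a$, the set $\mathcal G_\Omega$ is invariant, and the group law passes to the limit. If $(t_n,q_n)\to(t,q)$ in $\R\times\mathcal G_\Omega$, choose $q_n'\in\mathcal R$ with $\|q_n'-q_n\|+\|S_{t_n}q_n'-S_{t_n}q_n\|<1/n$. This gives joint continuity, and then also the locally uniform convergence in $t$.\epf

\head{Proof of part (ii): coalescing poles}Fix $t\ne0$ and put $g=e^{it\Omega}$. All arguments below take place in a bounded region determined by $q$. We assume either that $\Omega$ is continuous or that $|t\Omega|<1$ in this region. Then, locally, $it\Omega$ is a holomorphic branch of the logarithm composed with $g$. Hence $\Omega$ may be replaced by $g$ in (G1), in (G2) and in the definition of $E_0$.

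Let $z$ be an eigenvalue of $q$ of multiplicity $m$, and prescribe distinct points $w_{n,1},\dots,w_{n,m}\to z$. By Hurwitz's theorem exactly $m$ zeros of the product $U_n$ of Lemma 3 tend to $z$. Move them to the prescribed points, keeping the projections, and move the other zeros slightly so that all zeros are simple. The sequence remains approximating. Lemma 3(b) gives regular $q_n\to q$ having the $w_{n,j}$ among their eigenvalues. This can be done at finitely many eigenvalues simultaneously.

Along a subsequence, $S_tq_n\rightharpoonup p$ and $J_{S_tq_n}\to K=J_p\Theta$, with $\det K=a$. Suppose that $\theta_-(z)\theta_+(z)\neq0$. The columns of $K(z)$ are then nonzero and parallel, so some row of $K(z)$ has two nonzero entries. Let $\tilde f_n$ be the first entry divided by the second in this row of $J_{S_tq_n}$. Define $f_n$ from $J_{q_n}$ in the same way. At $w_{n,j}$ these ratios are the norming constants, so $\tilde f_n/f_n=g$ at these points. Near $z$ the functions $\tilde f_n/f_n$ are holomorphic and converge to a function $h$ determined by $K$ and $J_q$. Cauchy's formula for divided differences gives
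\begin{equation}\label{dd}
g[w_{n,1},\dots,w_{n,j}]\to\frac{h^{(j-1)}(z)}{(j-1)!},\qquad 1\le j\le m .
\end{equation}

Suppose now that $m\ge3$ and $z\in E_0$. If the second divided differences of $g$ were bounded near $z$, we would have $|g[w,w']-g[w,w'']|\le C|w'-w''|$ there. Then $g$ would be complex differentiable at every $w$ near $z$, contrary to $z\in E_0$. So we can prescribe the points in such a way that $|g[w_{n,1},w_{n,2},w_{n,3}]|\to\infty$. Eq.~(\ref{dd}) then fails, which forces $\theta_-(z)\theta_+(z)=0$.

Do this at distinct eigenvalues $z_1,\dots,z_L\in E_0$, each of multiplicity at least three. Then $|a|\le|a_p|\prod_l|\gamma_{z_l}|$, and Eq.~(\ref{mass0}) yields
\begin{equation}\label{loss}
q_n\in\mathcal R,\qquad q_n\to q,\qquad S_tq_n\rightharpoonup p,\qquad \|p\|^2\le\|q\|^2-4\sum_{l=1}^L\im z_l .
\end{equation}

Assume, contrary to (ii), that $S_tq_n$ converges for every regular sequence $q_n\to q$. By interlacing two sequences we see that the limit $\tilde q$ is always the same. Thus
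\begin{equation}\label{lim}
\lim_{\mathcal R\ni q'\to q}S_tq'=\tilde q,\qquad\|\tilde q\|=\|q\| .
\end{equation}
In the construction above we then always have $K=J_{\tilde q}$, so Eq.~(\ref{dd}) holds with an $h$ that does not depend on the prescribed points. The case $j=1$, in which $w_{n,1}=z$ is allowed, gives (G1). The case $j=2$ gives (G2). Eq.~(\ref{loss}) gives the first half of (G3). It remains to show that Eq.~(\ref{lim}) implies $\mu_q(E\cap\R)=0$.

\head{Proof of part (ii): the singular inner factor}The idea is to approximate the singular factor by many small triple poles. Suppose that $\mu_q(X)>0$ for a compact set $X\subset E\cap\R$, and put $\kappa=\mu_q(X)/(4\pi)$. Let $\nu_n=\sum(\im z)\delta_z$, where the sum is over the zeros of $U_n$. Then
\[
-\log|\det U_n(k)|=\int\Gamma(k,w)\,d\nu_n(w),\qquad
\Gamma(k,w)=\frac1{2\im w}\log\left(1+\frac{4\eta\im w}{|k-w|^2}\right).
\]
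The kernel extends continuously to real $w$ as $2\eta/|k-w|^2$, and it vanishes as $w\to\infty$. By Hurwitz's theorem, every vague limit of $\nu_n$ on $D_+\cup\R$ equals $\sum(\im k_j)\delta_{k_j}$ in $D_+$. Pass to the limit at points $k$ with $a(k)\ne0$. Eq.~(\ref{fac}) and the uniqueness of Poisson integrals show that the vague limit equals $\mu_q/(2\pi)$ on $\R$. Hence there are $d_n\to0$ such that, for large $n$, the zeros of $U_n$ at distance less than $d_n$ from $X$ satisfy $\sum\im z\ge\kappa$.

Let $z$ be one of these zeros. The set $E_0$ accumulates at every point of $X$ and has no isolated points. So there are distinct $\zeta_1,\dots,\zeta_L\in E_0$ with
\[
|\zeta_l-z|<2d_n,\qquad\Big|3\sum_l\im\zeta_l-\im z\Big|\le d_n\im z .
\]
Replace the factor $B_{z,\Pi}$ by $\prod_lB_{\zeta_l,\Pi}^3$. Since $\gamma_z=1-2i\im z/(k-z^*)$ and $\im z<d_n$, the factor changes by $O(d_n\im z)$ on compact subsets of $D_+$.

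We make this replacement for all such $z$. The new points are chosen different from each other and from the remaining zeros, and the remaining zeros are made simple by an arbitrarily small shift. The total change in the product and in $\ell(U_n)$ is $O(d_n)$. The new products are therefore approximating, and they have rank one at each zero. Lemma 3(b) gives $q^{(n)}\to q$, where $q^{(n)}$ has triple eigenvalues in $E_0$ whose imaginary parts add up to at least $\kappa/4$ for large $n$.

Apply Eq.~(\ref{loss}) to each $q^{(n)}$. We obtain regular $q^{(n)}_j\to q^{(n)}$ with $S_tq^{(n)}_j\rightharpoonup p^{(n)}$ as $j\to\infty$ and $\|p^{(n)}\|^2\le\|q^{(n)}\|^2-\kappa$. On the other hand, Eq.~(\ref{lim}) gives
\[
\|p^{(n)}-\tilde q\|\le\liminf_{j\to\infty}\|S_tq^{(n)}_j-\tilde q\|\to0\qquad(n\to\infty).
\]
Hence $\|q\|^2=\|\tilde q\|^2\le\|q\|^2-\kappa$, a contradiction. This completes the proof of the Theorem.\epf

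\head{The fHirota, fNLS, fcmKdV and higher-order equations}We now return to the anomalous dispersion (\ref{om}).

\stat{Corollary 1}{\it For $\Omega=P(k)|4k^2|^\epsilon$, the set $\mathcal G_\Omega$ consists of those $q\in L^2$ for which $\mu_q=0$ and all eigenvalues are simple, except that a non-real zero of $P$ may be a double eigenvalue. The exception does not occur for the fHirota, fNLS and fcmKdV equations. The set $\mathcal G_\Omega$ is a dense $G_\delta$ in $L^2$, and its complement is also dense.}

\pf The function $\Omega$ is smooth in $D_+$, with $\partial\Omega/\partial k^*=\epsilon P(k)|4k^2|^\epsilon/k^*$. Thus $E=D_+\cup\R$, and the limit in (G2) exists exactly when $P(z)=0$. The polynomial $4(\alpha+2\beta k)k^2$ has only real zeros.

By the Theorem, $\mathcal G_\Omega$ is the set of points of $L^2$ at which the oscillation of $S_1|_{\mathcal R}$ vanishes. It is therefore a $G_\delta$, and it contains the dense set $\mathcal R$. For the last claim, make the zeros of $U_n$ in Lemma 3 simple and multiply by $B_{z_n,\Pi}^3$, where $z_n$ is a new point with $\im z_n\to0$. Lemma 3(b) then approximates any $q$ by potentials with a triple eigenvalue.\epf

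\head{Other continuations of the anomalous dispersion}The linearized equation fixes $\Omega$ only on $\R$. One may therefore ask whether another choice in $D_+$ removes the exceptional data.

\stat{Corollary 2}{\it (a) $\mathcal G_\Omega=L^2$ if and only if $\Omega$ is the restriction of an entire function. In particular, no continuation of $P(k)|4k^2|^\epsilon$ from $\R$ that satisfies the assumptions of Sec.~2 gives a flow that is well posed on all of $L^2$.

(b) Let $\Omega=P(k)(4k^2)^\epsilon$ with the principal branch, and let $P$ have no zeros on $i(0,\infty)$. Then $q\in\mathcal G_\Omega$ if and only if $q$ has no purely imaginary eigenvalue and $\mu_q(\{0\})=0$. All other eigenvalues may have arbitrary multiplicity.}

\pf (a) If $\Omega$ is entire, then $E$ is empty and (G1)--(G3) always hold. Conversely, every $z\in D_+$ is the eigenvalue of a triple-pole soliton; take $p_n=0$ and $V_n=B_{z,\Pi}^3$ in the construction of Lemma 3(b). So $\mathcal G_\Omega=L^2$ forces $E_0=\emptyset$, and $\Omega$ is entire by Schwarz reflection. The function $P(k)|4k^2|^\epsilon$ is not real analytic at $k=0$.

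(b) Here $\Omega$ is holomorphic off the imaginary axis. Across the axis it has the nonzero jump $2i\sin(\pi\epsilon)P(i\eta)(2\eta)^{2\epsilon}$. Hence $E=i[0,\infty)$, and an imaginary eigenvalue of any multiplicity violates one of (G1)--(G3).\epf

\head{Smooth initial data}Higher regularity is preserved by the flow, but it does not remove the exceptional data.

\stat{Corollary 3}{\it Let $r\ge1$ be an integer. The group $S_t$ preserves $\mathcal G_\Omega\cap H^r(\R)$ and is jointly continuous there in the $H^r$ norm. If $q\notin\mathcal G_\Omega$ is a multi-pole soliton, the sequence in part (ii) of the Theorem can be chosen to consist of $N$-solitons that converge to $q$ in every $H^r$.}

\pf We use the classical conserved functional $I_r(q)=\|\partial_x^rq\|^2+R_r(q)$~\cite{ft,kt18}. For Schwartz $q$ it is a fixed multiple of the coefficient of $k^{-2r-1}$ in the expansion of $\log a$ at $i\infty$. The remainder $R_r$ is a sum of integrals of monomials with $2j\ge4$ factors and $2r+2-2j$ derivatives in total. By the Gagliardo--Nirenberg inequalities, $|R_r(q)|\le\frac12\|\partial_x^rq\|^2+C(\|q\|)$, and $R_r$ is $L^2$-continuous on bounded subsets of $H^r$. Consequently, suppose that $q_n\in H^r$, $q_n\to q$ in $L^2$, and $I_r(q_n)$ is bounded. Then
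\begin{equation}\label{lsc}
q\in H^r,\qquad I_r(q)\le\liminf I_r(q_n),\qquad\text{and}\qquad q_n\to q\text{ in }H^r\iff I_r(q_n)\to I_r(q).
\end{equation}

Let $q$ be in $C_c^\infty(\R)$ or be a multi-pole soliton. Then $q$ has finitely many eigenvalues, $\mu_q=0$, and $(1+s^{2r})\log|a(s)|$ is integrable. So $U$ is itself a Blaschke--Potapov product. In Lemma 3 we may take for $V_n$ any shifts of its zeros that tend to zero and make them simple. We may also choose $b_n$ so that the logarithms converge with the weight $1+s^{2r}$, and $b_n=0$ for a soliton. Eq.~(\ref{fac}) then gives $I_r(q_n)\to I_r(q)$, so $q_n\to q$ in $H^r$. This proves the second assertion and shows that $\mathcal R$ is dense in $H^r$.

Now let $q\in\mathcal G_\Omega\cap H^r$, and take regular $q_n\to q$ in $H^r$. Since $I_r(S_tq_n)=I_r(q_n)$, the Theorem and Eq.~(\ref{lsc}) give $S_tq\in H^r$ and $I_r(S_tq)\le I_r(q)$. Reversing time gives equality. Continuity in $H^r$ follows from continuity in $L^2$ and Eq.~(\ref{lsc}).\epf

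\head{Fractional double- and triple-pole solitons}We illustrate the failure explicitly for the fNLS equation, $\Omega=4k^2|4k^2|^\epsilon$. For real $\tau$ let
\begin{equation}\label{dp}
q_\tau(x,t)=2e^{it}\,\frac{(1+2i\tau t)\cosh x-x\sinh x}{\cosh^2x+x^2+4\tau^2t^2}.
\end{equation}
The function $q_1$ is the classical double-pole solution of $iq_t+q_{xx}+2|q|^2q=0$, with $a=\gamma_{i/2}^2$ and $b=0$~\cite{zs,olm}. All the functions $q_\tau$ have the same initial value. Since $q_\tau(x,t)=e^{-i(\tau-1)t}q_1(x,\tau t)$, the function $q_\tau$ is the evolution of this value under the polynomial dispersion $\Omega_\tau=4\tau k^2+\tau-1$. Note that $\Omega_\tau(i/2)=-1=\Omega(i/2)$ and $\Omega_\tau'(i/2)=4i\tau$.

Split the double eigenvalue horizontally or vertically. As $\delta\downarrow0$,
\[
\Omega\big[\tfrac i2+\delta,\tfrac i2-\delta\big]\to4i,\qquad
\Omega\big[\tfrac i2+i\delta,\tfrac i2-i\delta\big]\to4i(1+\epsilon).
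\]
For this datum, the proof of part (i) uses $\Omega$ only through the limiting polynomial $h$ of Step 1. The two splittings give the same $h$ as $\Omega_1$ and $\Omega_{1+\epsilon}$, respectively. Hence the fractional two-soliton solutions converge to $q_1$ in the first case and to $q_{1+\epsilon}$ in the second. Their initial values have the same limit in every $H^r$. The central amplitudes $|q_\tau(0,t)|=2(1+4\tau^2t^2)^{-1/2}$ of the two limits differ at every $t\ne0$.

For a triple-pole soliton with eigenvalue $z$ the effect is stronger. For any $t\neq0$, Eq.~(\ref{loss}) gives fractional three-soliton solutions whose initial values converge, but which lose a mass of at least $4\im z$ in the weak limit at time $t$. These solutions are bounded in $H^1$, so they converge strongly on bounded intervals. The missing mass has therefore moved to $|x|=\infty$, however short the time.

\section{Conclusions and discussions}

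In conclusion, we have found the exact set of finite-mass data at which the focusing fHONLS equations are well posed. The fractional $N$-soliton solutions of Ref.~\cite{wzy} belong to a unique continuous global flow on a dense $G_\delta$ subset of $L^2(\R)$. This flow preserves $H^r$ regularity and cannot be extended continuously in $L^2$ to any further datum. If $|4k^2|^\epsilon$ is replaced by the principal branch $(4k^2)^\epsilon$, poles of all orders are allowed away from the imaginary axis. Only entire dispersion relations allow all data.

For rough data, our solutions are defined as limits of regular solutions of Eq.~(\ref{expl}), and uniqueness is meant in this sense. The necessity of the criterion is proved for all data in the $L^2$ topology, whereas in the $H^r$ topology we have stated it only for multi-pole solitons. The proof relies on compactness and gives no modulus of continuity. It would be interesting to estimate this modulus in terms of the distances between eigenvalues, and to find the corresponding criterion for the coupled fractional equations of Ref.~\cite{alz1}.

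\end{document}
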